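# Thresholds and burst locking in intermittently forced fast–slow systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fast system in a type-I intermittent regime can make a slower periodic system intermittent, an effect recently mapped numerically by Barone et al. We determine it analytically for unidirectionally coupled flows of any finite dimension, when the coupling is weak and both subsystems are near a saddle-node of cycles. The induced regimes are governed by the complex number

$$N+iM=\tau\sqrt{a/\varepsilon+i\kappa C/\sqrt\varepsilon}.$$

Here $\tau$ is the time-scale ratio, $C$ the coupling strength, $\kappa$ a coupling coefficient, and $\varepsilon$ and $a$ measure the distances from the two bifurcations. Away from integer $N$, each laminar phase of the driver contains $\lfloor N\rfloor$ or $\lfloor N\rfloor+1$ bursts of the response, however chaotic the driver's own bursts are. We obtain the threshold for transmission and the regions of $n{:}1$ burst locking in closed form. At the threshold, the tail of the rescaled response changes from exponential to Fréchet type with shape parameter one. When the coupling dominates both distances, the induced bursts follow or precede the driver's burst on the time scale $1/(\tau^2|\kappa C|)$.

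**Highlights**

- One formula counts the bursts induced in a slow periodic system.
- The transmission threshold and the locking regions are explicit.
- Heavy tails appear together with transmitted intermittency.
- Burst delays obey a power law, with bounds given by Bessel zeros.

## 1. Introduction

In type-I intermittency, long and nearly periodic phases alternate with short bursts [2,3]. Slow components of the climate are often exposed to fast forcing of an intermittent kind. It is therefore natural to ask when the alternation passes from a fast system to a slow one.

Barone, Carrassi, Demaeyer and Vannitsem [1] studied this question in coupled Lorenz-63 (L63) and Kuramoto–Sivashinsky models. They found that coupling strength and time-scale ratio jointly control the induced regimes. They also reported heavy tails at the transition, bands of phase locking, and a delay that fits an exponential function of $\tau$. These findings are numerical, and they give no formula for the regime boundaries.

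Rigorous work covers neighbouring problems. Homburg and Young [4] obtained the burst frequency of unimodal maps near a saddle-node. Homogenization theory treats slow variables driven by a fixed intermittent map [5]. Two interacting saddle-nodes of equilibria are unfolded in [6,7], and criteria for cascades of tipping events are developed in [8,9]. Closest in method, Ermentrout and Kopell [10] counted the spikes of a slowly forced excitable system using Hill's equation. Their forcing is smooth on the slow scale. Ours becomes singular at every burst and depends on the chaotic motion during that burst.

We work near the point where both subsystems have a saddle-node cycle. This choice is suggested by the L63 experiments of [1], whose two Rayleigh parameters lie just on either side of the same bifurcation. We prove that the full flow is controlled by a Schrödinger equation with a cotangent potential. Each burst of the driver enters that equation through a single number. The reduction is uniform in the relative sizes of the three small parameters and yields estimates valid for arbitrarily long times.

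The reduction and its dynamical consequences are the contribution of this paper. We claim no novelty for the linear problem. Its Dirichlet spectrum goes back to Schrödinger [11], and exact bands of the Rosen–Morse lattice were recently obtained in [12]. Our short derivation uses the complex shift familiar from Gasymov potentials [13], with the standard treatment of singular potentials by quasi-derivatives [14,15].

Section 2 sets out the framework. Section 3 treats the onset of induced intermittency and its extremes, Section 4 the delay, and Section 5 locking. Section 6 concludes. The three supporting propositions are proved in the appendices.

## 2. Unidirectional forcing near two saddle-node cycles

### 2.1 The class of systems

Consider smooth vector fields on finite-dimensional manifolds,

$$\dot{\mathbf X}_1=\mathbf F(\mathbf X_1,\varepsilon),\qquad \dot{\mathbf X}_2=\tau\,[\mathbf G(\mathbf X_2,q)+C\,\mathbf H(\mathbf X_1,\mathbf X_2)],\tag{1}$$

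with $\varepsilon>0$, fixed $\tau>0$, and trajectories in a fixed compact set. We make three hypotheses.

**(H1)** At $\varepsilon=q=0$, the fields $\mathbf F$ and $\mathbf G$ have nondegenerate saddle-node cycles $\Gamma_1$ and $\Gamma_2$, unfolded transversally by $\varepsilon$ and $q$. Their other nontrivial multipliers lie inside the unit circle.

Centre-manifold reduction and the periodic normal form [17,18] then give coordinates $(x,\varphi,w)$ near $\Gamma_1$, of any prescribed finite smoothness. After scaling $\varepsilon$,

$$\begin{aligned}\dot x&=\varepsilon+x^2+O(|x|^3+\varepsilon|x|+\varepsilon^2),\\ \dot\varphi&=\omega+\omega'x+O(x^2+\varepsilon),\\ \dot w&=\big(A_1+O(|x|+|w|+\varepsilon)\big)w,\end{aligned}\tag{2}$$

where $A_1$ is a stable matrix, defined on a double cover if necessary. The field $\mathbf G(\cdot,0)$ has the same form with $\varepsilon=0$, coordinates $(y,\theta,v)$, and constants $\Omega,\Omega',A_2$.

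Write $\langle\cdot\rangle$ for the phase average over $\Gamma_1\times\Gamma_2$. Scale $q$ so that $\langle\partial_q\mathbf G\cdot\nabla y\rangle=1$. The uncoupled response then has a stable cycle for small $q<0$.

**(H2)** The pair $(\omega,\tau\Omega)$ is Diophantine. This holds for almost every $\tau$.

**(H3)** With $h=\mathbf H\cdot\nabla y$, the coefficient $\kappa=\langle\partial_xh\rangle$ is nonzero.

Put $\bar h=\langle h\rangle$ and define

$$a=q+\bar hC+a_2C^2,\qquad \lambda^2=\varepsilon+\tau^2|a|+\tau^4\kappa^2C^2,$$

$$N+iM=\tau\sqrt{a/\varepsilon+i\kappa C/\sqrt\varepsilon},\qquad N\ge0.\tag{3}$$

The constant $a_2$ is constructed in Appendix A. The parameter $a$ is the distance of the response from its bifurcation, corrected for the periodic part of the forcing. The limit $\lambda\to0$ means simply $(\varepsilon,q,C)\to0$.

Fix a small $r>0$ and any large $D$. A *laminar phase* of the driver is a time interval spent in $\{|x|\le r,|w|\le r\}$ that starts with $x\le-1/D$ and ends at $x=r$. A *burst* is the interval between two laminar phases, and its first instant is its *onset*.

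The same definitions apply to the response. Its first laminar phase may instead start at any point with $|y|\le r$ and $|v|\le D\lambda$, and its last may be infinite.

A subsystem is *regular* on a time interval if that interval is covered by successive laminar phases and bursts of duration at most $D$. Nothing is assumed about the motion within a burst. By compactness, regularity persists forever, for some $D$, when the whole unstable manifold of the saddle-node cycle returns to the interior of its attracting side. Otherwise the results apply to each regular stretch of a trajectory.

All constants may depend on the vector fields, $\tau$ and $D$.

### 2.2 The reduced dynamics

Set

$$\mu=\sqrt\varepsilon/\lambda,\qquad e=\tau^2a/\lambda^2,\qquad b=\tau^2\kappa C/\lambda,$$

so that $\mu^2+|e|+b^2=1$.

We use the driver as a clock. In its $j$th laminar phase, define $s$ by

$$x=-\sqrt\varepsilon\cot\mu s,\qquad s\in I_j=(s_j,s_{j+1}),\qquad s_j=j\pi/\mu.$$

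During bursts, interpolate $s$ linearly in $t$. Each regular burst occupies an $O(\lambda)$ neighbourhood of some $s_j$. We call $I_j$ a *driver cycle*.

Write $-\mu\cot\mu s=\ell'+p$, where

$$\ell(s)=\log^+\frac{\mu}{|\sin\mu s|},\qquad p(s)=-\mu\cot\mu s\;\mathbf 1_{\{|\sin\mu s|>\mu\}}.$$

Then $|p|\le1$ and $\ell\le\log^+\!\big(\pi/(2\min_j|s-s_j|)\big)$. Hence every power of $\ell$ has bounded integrals over unit intervals, uniformly in $\mu$.

The reduced model is an equation for an angle:

$$\begin{aligned}\alpha'&=\Phi(s,\alpha):=(e+bp)\sin^2\alpha+(\cos\alpha-b\ell\sin\alpha)^2,\\ \alpha(s_j+)&=J_{K_j}\big(\alpha(s_j-)\big).\end{aligned}\tag{4}$$

Here $J_K$ is the increasing bijection that fixes $\pi\mathbb Z$ and satisfies $\cot J_K(\alpha)=\cot\alpha-bK$. The *impulse* of the driver's $j$th burst is

$$K_j=\int_{|s-s_j|\le\sqrt\lambda}g\big(\mathbf X_1(t),\theta_j+\tau\Omega(t-t_j)\big)\,dt.\tag{5}$$

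The function $g$ is the normalized forcing constructed in Appendix A. The time $t_j$ is the onset of that burst, and $\theta_j=\theta(t_j)$, chosen arbitrarily if the response is bursting. Letting $\theta_j$ range over the circle bounds $K_j$ using the driver's trajectory alone.

**Proposition 1 (reduction).** *Where both subsystems are regular, the impulses are uniformly bounded, and there is a function $\alpha(s)$ with the following properties as $\lambda\to0$.*

1. *The integer $\lfloor\alpha/\pi\rfloor$ increases by one at each response onset and is otherwise constant.*
2. *The function has the jumps in (4). Between them, $\alpha'-\Phi(s,\alpha)$ and $\lambda\,dt/ds-1$ have $L^1$ norm $o(1)$ on unit intervals, uniformly.*
3. *Outside a subset of measure $o(1)$ of each unit interval, the response is laminar and $\tau y/\lambda=b\ell-\cot\alpha+O(1)$.*

*On a single laminar phase of the driver, no assumption on its adjacent bursts is needed. In that case $\alpha$ is extended by constants to $I_j$.*

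Let $P$ be the flow map of the exact model (4) across one driver cycle. Let $\nu(K)$ be the rotation number of $J_K\circ P$, in units of $\pi$. Define

$$\Delta(K)=\cos\pi N-\frac K\pi\sin\pi N\tanh\pi M.\tag{6}$$

**Proposition 2 (exact solution).**

1. *$\lfloor P(0)/\pi\rfloor=\lfloor N\rfloor$.*
2. *The number $\nu(K)$ is the unique element of $[\lfloor N\rfloor,\lfloor N\rfloor+1]$ satisfying*

$$\cos\pi\nu(K)=\max\{-1,\min\{1,\Delta(K)\cosh\pi M\}\}.\tag{7}$$

Superscripts $\pm$ will refer to the model with $e$ replaced by $e\pm\delta$, at fixed $b$ and $\mu$. Let $n_m$ count the response onsets in $m$ consecutive driver cycles.

**Proposition 3 (comparison).** *Fix $L\ge1$ and a small $\delta>0$. In the setting of Proposition 1, the following hold for sufficiently small $\lambda$.*

1. *$P^-(\alpha(s_j+))\le\alpha(s_{j+1}-)\le P^+(\alpha(s_j+))$.*
2. *Suppose the impulses lie in a compact interval $\mathcal K$. With $\nu^-=\min_{\mathcal K}\nu^-(K)$ and $\nu^+=\max_{\mathcal K}\nu^+(K)$,*
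$$m\nu^--2<n_m<m\nu^++2.$$
*If $\nu^-=\nu^+=n$ is an integer, then $|n_m-mn|\le1$.*
3. *If $N\le L$, the perturbation changes $N$, $\tanh\pi M$ and $\operatorname{sech}\pi M$ by $O_L(\sqrt\delta)$. The same holds for $M$ if also $|M|\le L$. If $N>L$, then $N^-\ge L-O_L(\sqrt\delta)$.*

Below, $L\ge1$ and $\gamma\in(0,1)$ are arbitrary, and $\lambda$ is sufficiently small in terms of $L$, $\gamma$ and $D$. The symbol $\mathcal K\subset[-L,L]$ denotes a closed interval containing the impulses.

## 3. Induced intermittency and its onset

We first count the induced bursts without using any information about the driver's bursts.

**Theorem 1.** *Suppose the response is regular during a laminar phase of the driver. The number $n$ of its onsets in that phase satisfies*

$$n\ge\lfloor\min(N,L)-\gamma\rfloor,$$

*and, if $N\le L$,*

$$n\le\lfloor N+\gamma\rfloor+1.$$

*Proof.* Subtract a multiple of $\pi$ so that $\alpha(s_j+)\in[0,\pi)$. Then $n=\lfloor\alpha(s_{j+1}-)/\pi\rfloor$. The maps $P^\pm$ are increasing and commute with translation by $\pi$. Proposition 3(1) therefore gives

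$$P^-(0)\le\alpha(s_{j+1}-)<P^+(0)+\pi.$$

By Proposition 2(1), $\lfloor N^-\rfloor\le n\le\lfloor N^+\rfloor+1$. Now choose $\delta$ small in Proposition 3(3). ∎

**Results –** Squaring (3) shows that, for an integer $n\ge1$, the inequality $N>n$ is equivalent to

$$\boxed{\;\tau^4\kappa^2C^2>4n^2\,(n^2\varepsilon-\tau^2a).\;}\tag{8}$$

Beyond this boundary, with the margin $\gamma$, every laminar phase of the driver contains at least $n$ response bursts. This includes cases with $a<0$, where the reduced response would be stable if the driver stayed on $\Gamma_1$. At fixed $a\le0$, a slower response requires a stronger coupling.

### 3.1 The threshold in time-scale ratio and coupling strength

When $N<1$, the impulses decide whether intermittency is transmitted.

**Theorem 2.** *Let both subsystems be regular and let $N<1$.*

1. *If $\Delta(K)\ge\operatorname{sech}\pi M+\gamma$ on $\mathcal K$, then $n_m\le1$ for every $m$.*
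2. *If $\Delta(K)\le\operatorname{sech}\pi M-\gamma$ on $\mathcal K$, then*
$$n_m\ge\frac m\pi\arccos(1-\gamma/2)-2.$$

*Proof.* Choose $\delta$ so that the perturbations in Proposition 3(3) consume at most half the margin $\gamma$.

In case 1, $N$ is bounded away from $1$, because $\Delta=-1$ at $N=1$ and $\Delta$ is uniformly Lipschitz in $N$. Thus $N^\pm<1$ for small $\delta$, and (7) gives $\nu^\pm=0$.

In case 2, $N^-\le N<1$ and $\Delta^-\cosh\pi M^-\le1-\gamma/2$. Hence $\nu^-\ge\pi^{-1}\arccos(1-\gamma/2)$.

Both conclusions follow from Proposition 3(2). ∎

**Results –** For bursts of impulse $K$, the threshold is

$$\boxed{\;\cos\pi N\cosh\pi M-\frac K\pi\sin\pi N\sinh\pi M=1,\qquad N<1.\;}\tag{9}$$

Since $\Delta$ is affine in $K$, only the endpoints of $\mathcal K$ need to be checked. In the limit $\varepsilon/C^2\to0$, equation (9) becomes

$$\tau|\kappa C|=2N_c\sqrt{-a},\qquad \cot\pi N_c=\operatorname{sgn}(\kappa C)\,K/\pi,\qquad 0<N_c<1.$$

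Every value of $K$ occurs. On $\mathbb R/\pi\mathbb Z$, take

$$\dot\vartheta_1=\sin^2\vartheta_1+\varepsilon\cos^2\vartheta_1,\qquad \dot\vartheta_2=\tau[\sin^2\vartheta_2+(q+Cf)\cos^2\vartheta_2],$$

with $f=\sin\vartheta_1\cos\vartheta_1+(K/\pi)\sin^2\vartheta_1$, and append a rotating phase to each equation. With $x=\tan\vartheta_1$ and $y=\tan\vartheta_2$, we have $a=q$, $\kappa=1$ and $g=f$. Moreover,

$$K_j\to\frac K\pi\int_{\mathbb R}\frac{dx}{1+x^2}=K.$$

The threshold (9) is therefore attained, and it cannot be made independent of the bursts.

**L63 –** The coupling in [1] is $\mathbf H=(-x_1,y_1,z_1)$. Assume (H1) for the symmetric Lorenz cycle at $\rho_c\approx166.07$. This assumption has numerical support but is not proved here. Write $q=c_0(\rho_2-\rho_c)$ with $c_0>0$.

Let $Z(x)$ be the phase average of $z_1$ at $w=0$. By symmetry, the averages of $x_1$ and $y_1$ vanish. The Lorenz field satisfies $\partial_z\mathbf G+\partial_\rho\mathbf G=-\beta\mathbf e_z$. Differentiating $\mathbf G\cdot\nabla y=O(y^2)$ in $z$ shows that $\partial_z\mathbf G\cdot\nabla y$ is a time derivative on $\Gamma_2$, so its average is zero. Hence $\langle\partial_zy\rangle=-c_0/\beta$, and

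$$a=c_0\big(\rho_2-\rho_c-CZ(0)/\beta\big)+O(C^2),\qquad \kappa=-c_0Z'(0)/\beta.$$

Here $Z(0)=\langle x_1^2\rangle/\beta>0$, and (H3) reads $Z'(0)\ne0$.

For $\rho_2<\rho_c$, a small positive coupling moves the response away from its bifurcation and gives $N=O(\sqrt C)$. If also $\varepsilon\le\tau^2|a|$, Theorem 2(1) excludes transmission on regular stretches. This agrees qualitatively with the nearly periodic region found at small $C$ in [1]. A negative coupling, by contrast, brings $a$ to zero and reaches (8).

### 3.2 Induced extremes

Let $\Pi_m(R)$ be the fraction of time, over $m$ driver cycles, during which the response is bursting or $\tau|y|/\lambda>R$.

**Theorem 3.** *Suppose both subsystems remain regular, and $\mu$ and $|b|$ are bounded away from zero. For large $R$,*

$$\Pi_m(R)=\frac{2\mu}{\pi R}\,\frac{n_m}{m}+O(R^{-3/2})+o(1).\tag{10}$$

*If $n_m$ stays bounded, there are constants $c,c'>0$ such that*

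$$c\,\mathrm e^{-R/|b|}-o(1)\le\Pi_m(R)\le c'\mathrm e^{-R/|b|}+o(1).\tag{11}$$

*The terms $o(1)$ vanish at fixed $R$ when $m\to\infty$ and then $\lambda\to0$.*

*Proof.* By Proposition 1, we may measure time with $s$.

The set $\{\ell>\sqrt R\}$ contributes $O(R\,\mathrm e^{-\sqrt R})$ per cycle, both to the elapsed time and to $\int|\Phi|$. Off this set, the event defining $\Pi_m$ lies between two events of the form

$$\operatorname{dist}(\alpha,\pi\mathbb Z)<\zeta,\qquad \zeta=R^{-1}+O(R^{-3/2}),$$

up to measure $o(1)$ per cycle. On these events, $\Phi=1+O(R^{-1/2})$.

Define

$$\Psi(\alpha)=\int_0^\alpha\mathbf 1_{\{\operatorname{dist}(\cdot,\pi\mathbb Z)<\zeta\}}.$$

Over $m$ cycles, $\Psi(\alpha)$ increases by $2\zeta n_m+O(\zeta)$. Each jump contributes $O(\zeta^2)$, because $J_K$ moves points within $2\zeta$ of $\pi\mathbb Z$ by $O(\zeta^2)$. Integrating $\Psi'(\alpha)\alpha'$ shows that the time spent in the event is

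$$2\zeta n_m+O(\zeta)+m\big(O(R^{-3/2})+o(1)\big),$$

where we used $n_m=O(m)$ from Proposition 3. Division by $m\pi/\mu$ gives (10).

For (11), note that

$$\Phi=1+O\big(|\sin\alpha|(1+\ell^2)\big).\tag{12}$$

Suppose $\alpha(s)$ is within $\zeta^2$ of $\pi\mathbb Z$, where $\zeta$ is now a small fixed number. On $[s-\zeta,s+\zeta]$ it stays within $O(\zeta\log^2\zeta)+o(1)$ of that multiple of $\pi$. Therefore

$$\alpha(s\pm\zeta)-\alpha(s)=\pm\zeta+O(\zeta^2\log^4\zeta)+o(1).$$

An onset must occur in this interval. If there are only finitely many onsets, $\cot\alpha$ is thus eventually bounded, uniformly in $\lambda$. Proposition 1(3) then gives $\tau|y|/\lambda=|b|\ell+O(1)$ outside the exceptional set. The explicit form of $\ell$ yields (11). ∎

**Results –** Below the threshold, the limiting tail is exponential. Above it, the tail is proportional to $1/R$, which is the Fréchet class with $\xi=1$. Its amplitude measures the induced burst rate.

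This proves a version of the link between heavy tails and the transition reported in [1]. The statement concerns the occupation distribution after rescaling, rather than a fit to block maxima. At fixed $\lambda$ the response is bounded, so the power law has a cutoff.

## 4. Response delay and the time-scale ratio

Let $j_{1,i}$ be the $i$th positive zero of the Bessel function $J_1$, and put $j_{1,0}=0$.

**Theorem 4.** *Let $\lambda\to0$ with $|a|+\varepsilon=o(C^2)$, and let the response be regular during a laminar phase of the driver. If $\kappa C<0$, the time $T_i$ from the start of that phase to the $i$th response onset satisfies, for each fixed $i\ge1$,*

$$\frac{j_{1,i-1}^2}{4}-o(1)\le\tau^2|\kappa C|\,T_i\le\frac{j_{1,i}^2}{4}+o(1).\tag{13}$$

*If $\kappa C>0$, the same bounds hold for the time from the $i$th last onset to the end of the phase.*

*Proof.* Take $\kappa C<0$ and $s_j=0$. Then $e,\mu\to0$, $b\to-1$ and $\lambda\sim\tau^2|\kappa C|$. On bounded intervals, the coefficients of (4) converge in $L^1$ to those of the angle equation for

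$$\psi''+\psi/s=0;$$

see Appendix B. The solution vanishing at zero is $\sqrt s\,J_1(2\sqrt s)$. Its angle $\alpha_0$ crosses $i\pi$ transversally at $s=j_{1,i}^2/4$.

Normalize $\alpha(0+)\in[0,\pi)$. Monotonicity and Gronwall's inequality give

$$\alpha_0-o(1)\le\alpha\le\alpha_0+\pi+o(1)$$

on bounded intervals. Since $s=\lambda t+o(1)$ there, (13) follows.

The reflection $(s,\alpha,b)\mapsto(-s,-\alpha,-b)$ preserves the differential equation in (4) and proves the other case. ∎

**Results –** The second onset, for example, occurs between about $3.67$ and $12.3$ times $1/(\tau^2|\kappa C|)$. The bounds involve neither $\varepsilon$ nor the impulses. For $\kappa C>0$, the slow system bursts ahead of its driver, because it feels the driver's drift through the laminar channel.

These times differ from the mutual-information lag of [1], so (13) does not contradict their fit. It does show that exponential dependence on $\tau$ is not a general law for the timing of transmitted bursts.

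## 5. Burst locking

The fluctuations allowed by Theorem 1 need not accumulate. In explicit regions, the two burst counts remain locked for all time.

**Theorem 5.** *Let both subsystems be regular and let $N\le L$.*

1. *Suppose $n\ge1$ is an integer with $|N-n|<1$, and*
$$(-1)^n\Delta(K)\ge\operatorname{sech}\pi M+\gamma\qquad\text{for all }K\in\mathcal K.\tag{14}$$
*Then $|n_m-mn|\le1$ for every $m$.*
2. *If $|M|\le L$, then, with $\nu$ given by (7),*
$$\min_{\mathcal K}\nu-\gamma-\frac2m\le\frac{n_m}{m}\le\max_{\mathcal K}\nu+\gamma+\frac2m.$$

*Proof.* At $N=n\pm1$, the left side of (14) equals $-1$. Thus (14) keeps $N$ a fixed distance from these values. By Proposition 3(3), for small $\delta$ both perturbed models satisfy $|N^\pm-n|<1$, and satisfy (14) with margin $\gamma/2$.

By (7), their rotation numbers are integers with the parity of $n$, lying in $[n-1,n+1]$. They therefore equal $n$, and Proposition 3(2) proves part 1.

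Part 2 follows from the same proposition and the uniform continuity of (7) on compact sets of $(N,M,K)$. ∎

**Results –** On the boundary in (8), $N=n$ and $(-1)^n\Delta(K)=1$ for every $K$. Whenever $C\ne0$, this boundary therefore lies inside the region $(-1)^n\Delta>\operatorname{sech}\pi M$. The impulses set the width of each locking region, but the curve running through it is the same for all bursts.

Locking holds for every sequence of impulses in $\mathcal K$, including chaotic ones. The mechanism is the persistence of common spectral gaps known from disordered Kronig–Penney chains [16]. It concerns burst counts and requires no resonance between the two oscillation frequencies. It is therefore distinct from the locking of oscillation phases observed in [1].

## 6. Conclusion

### 6.1 Summary

Near two saddle-node cycles, the transmission of intermittency has an explicit regime diagram. Equation (8) counts the induced bursts, (9) locates their onset, and (14) gives the locking regions. The same reduction determines the change in the tails and the timing of the bursts. These conclusions hold for a class of flows of any finite dimension and need no mixing or hyperbolicity assumption on the bursts.

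The theory is asymptotic in $(\varepsilon,q,C)$ at a fixed nonresonant $\tau$. It does not cover the order-one couplings or the Kuramoto–Sivashinsky experiments of [1]. Its application to L63 is conditional on (H1)–(H3) and is restricted to regular stretches.

### 6.2 Future perspectives

Bursts of unbounded duration may produce unbounded impulses. Their distribution should then control rare transmission below the thresholds found here. Resonant values of $\tau$ require an additional slow phase, which would connect burst locking with the phase-locking bands of [1]. Feedback on the driver is a further open case, since the driver would no longer supply an independent clock.

## Appendix A. Reduction of the flow

We prove Proposition 1. Put $d=|x|+|w|$ during the driver's laminar phases and $d=1$ during its bursts.

### A.1 Removing the oscillations

Let $q_2=q+\bar hC$ and $\mathbf H_1=\mathbf H-\bar h\mathbf G_q$, with derivatives in $q$ taken at $q=0$. For any fixed $a_2$, we have $C=O(\lambda)$ and $q_2=O(\lambda^2)$. The response field, divided by $\tau$, is

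$$\mathbf G(\cdot,0)+C\mathbf H_1+q_2\mathbf G_q+\tfrac12\bar h^2C^2\mathbf G_{qq}+O(\lambda^3).$$

Let $\mathcal L$ denote differentiation along (1) at $\varepsilon=q=C=0$. For

$$Y=y+Cu+C^2u_2+q_2u_3,$$

direct expansion gives

$$\dot Y/\tau-Y^2=CQ+C^2Q_2+q_2Q_3+O(|y|^3+\lambda^3),$$

where

$$\begin{aligned}Q&=\mathcal Lu/\tau+\mathbf H_1\cdot\nabla y-2yu,\\ Q_2&=\mathcal Lu_2/\tau+\mathbf H_1\cdot\nabla_2u+\tfrac12\bar h^2\mathbf G_{qq}\cdot\nabla y-u^2-2yu_2,\\ Q_3&=\mathcal Lu_3/\tau+\mathbf G_q\cdot\nabla y-2yu_3.\end{aligned}$$

Let $f_0,f_x,f_y,f_v$ be the value and the indicated first derivatives of $\mathbf H_1\cdot\nabla y$ on $\Gamma_1\times\Gamma_2$. Then $\langle f_0\rangle=0$ and $\langle f_x\rangle=\kappa$.

Take $u=u_0+xu_x+yu_y+v\cdot u_v$, with coefficients depending on $(\varphi,\theta)$. Writing $\partial=(\omega/\tau)\partial_\varphi+\Omega\partial_\theta$, solve

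$$\begin{aligned}\partial u_0&=-f_0,&\qquad \partial u_x&=\kappa-f_x-(\omega'/\tau)\partial_\varphi u_0,\\ \partial u_y&=2u_0-f_y-\Omega'\partial_\theta u_0,&\qquad(\partial+A_2^{T})u_v&=-f_v.\end{aligned}$$

Choose $\langle u_0\rangle=\langle f_y\rangle/2$. The first three right sides then have zero mean, so (H2) gives solutions by Fourier series, with a fixed loss of derivatives. The fourth equation is solvable because $A_2$ is stable.

In the same way, choose $u_2$ and $u_3$ so that, on the torus, $Q_2$ is constant and $Q_3=1$. That constant is $a_2$. Extend all three functions in $\mathbf X_1$ by a cutoff.

Define $g(\mathbf X_1,\theta)=\kappa^{-1}Q|_{y=v=0}$. By construction,

$$g=x+O(x^2+|w|+\varepsilon)\tag{15}$$

near $\Gamma_1$, and the derivatives of $Q$ in $y$ and $v$ vanish on the torus. Wherever $v=O(\lambda)$, it follows that

$$\dot Y=\tau(a+Y^2+\kappa Cg)+O\big((|Y|+\lambda)^3+\lambda d(|Y|+\lambda)\big),\tag{16}$$

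with $Y=y+O(\lambda)$.

### A.2 The two time scales

By (2), $ds/dt=\lambda(1+O(|x|+\varepsilon))$ in laminar phases. In regular bursts, $\lambda\,dt/ds$ is bounded. Also, $|x|\le\lambda/\min_j|s-s_j|$, and $w$ decays exponentially in each laminar phase. On any unit interval, therefore,

$$\int d\,ds=O\big(\lambda\log(1/\lambda)\big).\tag{17}$$

This proves the assertion about $dt/ds$.

Put $\eta=\lambda^{1/4}$. Call the part of a response laminar phase with $|y|\le\eta$ its *core*, and call the intervals between cores *excursions*.

For $\eta\le|y|\le r$, we have $\tau y^2/2\le\dot y\le2\tau y^2$. An excursion thus lasts $O(1/\eta)$ in $t$, or $O(\lambda^{3/4})$ in $s$. After a burst, reaching the core takes time at least $c/\eta$. Since

$$\dot v=\tau(A_2+O(r))v+O(\lambda),$$

we have $v=O(\lambda)$ throughout the core. There, (16) gives for $U=\tau Y/\lambda$

$$U'=e+U^2+b\,g\frac{dt}{ds}+O\big((\eta+d)(1+U^2)\big).\tag{18}$$

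### A.3 The angle

Call $\{|s-s_j|\le\sqrt\lambda\}$ a *window*, and let $\hat g$ be the integrand of (5). Define $W=b\ell$ outside the windows. Continue it into each half-window from its outer end by $dW=b\hat g\,dt$.

Then $W=O(\log(1/\lambda))$. Because $\ell$ is even about $s_j$, the function $U-W$ jumps by exactly $bK_j$ at $s_j$.

To bound $K_j$, apply (15) on the two laminar parts of the window. Their combined contribution is $\ell(s_{\rm out})-\ell(s_{\rm in})+O(1)$, where the subscripts mark the start and end of the burst. At these two points,

$$\ell=\tfrac12\log\frac{\varepsilon+x^2}{\lambda^2},\qquad 1/D\le|x|\le r.$$

The contribution is therefore bounded. The burst itself adds $O(D)$.

In the core, define $\alpha$ by $U-W=-\cot\alpha$, with $\lfloor\alpha/\pi\rfloor$ equal to the number of earlier onsets. Multiplying (18) by $\sin^2\alpha$ gives (4), with four errors. We bound their integrals over a unit interval.

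1. The remainder in (18) becomes $O((\eta+d)(1+W^2))$. Its integral tends to zero by (17).

2. Outside the windows, $g\,dt-(\ell'+p)\,ds=O(x^2+|w|+\varepsilon)\,dt$. Its integral is $O(\sqrt\lambda)$.

3. Inside the windows, $p=0$. Replacing $W$ by $b\ell$ in the angle equation costs $O(\sqrt\lambda\log^2\lambda)$.

4. Replacing $g$ by $\hat g$ costs $O(\eta^{1/3})$. To see this, put $T=\eta^{-1/3}$. If the core meets $|t-t_j|\le T$, then $|y|\le2\eta$ on that interval. Thus $\dot\theta=\tau\Omega+O(\eta)$, and the cost there is $O(\eta T^2)$. On the rest of the window, (15) bounds the cost by $O(1/T+\varepsilon/\sqrt\lambda)$.

At both ends of an excursion, $|U|\ge c\lambda^{-3/4}\gg|W|$. The two values of $\alpha$ are therefore within $o(1)$ of the same multiple of $\pi$. Interpolate between them with total variation $o(1)$, crossing that multiple at the onset. If some $s_j$ intervenes, insert the jump $J_{K_j}$, which is $o(1)$ there. The integral of $|\Phi|$ over an excursion is also $o(1)$.

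Finally, each unit interval meets a bounded number of excursions. Indeed, $\int|\alpha'|$ over its core times is bounded, while each complete core without a jump raises $\alpha$ by $\pi-o(1)$. This proves properties 1–3, the exceptional set being the union of the windows and excursions.

For a single laminar phase of the driver, use only the laminar parts of the two half-windows, taking $t_j$ and $t_{j+1}$ to be the ends of the phase. The constant extensions have length $O(\lambda)$ and add an error $o(1)$. ∎

## Appendix B. Solution of the reduced model

We prove Proposition 2. The variable $\alpha$ is the angle of $(\psi,\chi)\propto(\sin\alpha,\cos\alpha)$ for the traceless system

$$\psi'=-b\ell\psi+\chi,\qquad \chi'=-(e+bp+b^2\ell^2)\psi+b\ell\chi.\tag{19}$$

Equivalently,

$$\psi''+(e-b\mu\cot\mu s)\psi=0.\tag{20}$$

The jump is $\chi\mapsto\chi-bK\psi$. If $\mathcal M$ is the transfer matrix of (19) across $I_0$, the half-trace of the full period matrix is

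$$\mathcal D(K)=\tfrac12\operatorname{tr}\mathcal M-\tfrac12bK\mathcal M_{12}.$$

Continue (20) past $s=0$ along a small upper semicircle. The continuation of $\ell$ from the left arrives on the right as $\ell+i\pi$. The coefficients of (19) are $O(\log^2|s|)$, so transfer along the semicircle tends to the identity as its radius shrinks. The detour therefore acts as a jump with $K=i\pi$, and the half-trace along this path is $\mathcal D(i\pi)$.

The coefficient in (20) is periodic and holomorphic in the upper half-plane. Moving the base point conjugates the period matrix and preserves its trace. As $\operatorname{Im}s\to\infty$, the coefficient tends uniformly to $e+ib\mu=\mu^2(N+iM)^2$. Hence

$$\mathcal D(i\pi)=\cos\pi(N+iM).$$

Since $\mathcal M$ is real, taking real and imaginary parts and using $b/\mu=2NM$ gives

$$\mathcal D(K)=\Delta(K)\cosh\pi M,\qquad \mathcal M_{12}=\frac{\sin\pi N\,\sinh\pi M}{\pi\mu NM}.$$

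The second formula extends to $b=0$ by continuity.

Thus $P(0)\in\pi\mathbb Z$ exactly when $N$ is a positive integer. For fixed $\mu$, the regions $\{N<1\}$ and $\{n<N<n+1\}$, $n\ge1$, of the $(e,b)$ plane are connected. Each meets $b=0$, where (20) has constant coefficients and $\lfloor P(0)/\pi\rfloor=\lfloor N\rfloor$. Continuity extends this identity throughout each region and gives $P(0)=n\pi$ on $N=n$. This proves part 1.

By monotonicity, each period raises $\lfloor\alpha/\pi\rfloor$ by $\lfloor N\rfloor$ or $\lfloor N\rfloor+1$. This locates $\nu$ in the stated interval.

If $|\mathcal D|<1$, the period matrix is conjugate to a rotation, and $\cos\pi\nu=\mathcal D$. If $\mathcal D\ge1$, it has a positive eigenvalue, so $\nu$ is an even integer. If $\mathcal D\le-1$, it has a negative eigenvalue, so $\nu$ is an odd integer. This proves part 2. ∎

## Appendix C. Comparison over long times

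We prove Proposition 3.

**Part 1.** The cycle $I_j$ has length at least $\pi$. Divide it into pieces of lengths between $2$ and $4$. On each piece, $|\partial_\alpha\Phi|\le c(1+\ell^2)$ has a uniformly bounded integral. By Proposition 1 and Gronwall's inequality, the true endpoint differs by $o(1)$ from that of the exact solution with the same initial value.

For an exact solution, the derivative of the endpoint with respect to $e$ is at least $c\int\sin^2\alpha$. This integral has a uniform positive lower bound. Indeed, (12) gives

$$(\sin\alpha\cos\alpha)'=1+O\big(|\sin\alpha|(1+\ell^2)\big).$$

The function $\sin\alpha\cos\alpha$ changes by at most $1$, whereas the piece has length at least $2$. By Cauchy–Schwarz,

$$1\le c\Big(\int\sin^2\alpha\Big)^{1/2}.$$

Replacing $e$ by $e\pm\delta$ therefore shifts the endpoint by at least $c'\delta$, in the corresponding direction. For small $\lambda$, this exceeds the error on every piece. Monotonicity and induction over the pieces prove part 1, however long $I_j$ is.

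**Part 2.** The map $J_K$ is monotone in $bK$. The true angle is thus bounded by iterates of $J_K\circ P^-$ and $J_K\circ P^+$, with $K$ at the appropriate endpoints of $\mathcal K$.

Any lift $f$ of a circle homeomorphism, with period $\pi$ and rotation number $\nu$, satisfies

$$|f^m(\alpha)-\alpha-m\pi\nu|<\pi.$$

Taking integer parts proves both assertions.

**Part 3.** Put $k=N+iM$, $E=N^2-M^2$ and $B=2NM$. Then

$$(k^\pm)^2=k^2\pm\delta(1+|E|+B^2).$$

For $N\le L$, the perturbation is $O_L(\delta(1+M^2))$.

If $|M|\le2L+2$, choose the roots in the same closed quadrant. Then

$$|k^\pm-k|^2\le|(k^\pm)^2-k^2|=O_L(\delta).$$

If $|M|>2L+2$, then $k^\pm=k(1+O_L(\delta))$. Hence $M^\pm=M(1+O_L(\delta))$ and $N^\pm=NM/M^\pm=N(1+O_L(\delta))$. These estimates give the claims for $N\le L$.

For $N>L$, lower $E$ at fixed $B$ until $N=L$. Both $\operatorname{Re}\sqrt{E+iB}$ and $E-\delta(1+|E|+B^2)$ are nondecreasing in $E$. The bound on $N^-$ therefore follows from the case $N=L$. ∎
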